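\documentclass[11pt]{amsart}

\usepackage{amssymb,amsthm,amsmath}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[A short proof of absolutely continuous spectrum]{A short proof of absolutely continuous spectrum for finitely differentiable quasi-periodic Schr\"odinger operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of a theorem of Cai: a quasi-periodic Schr\"odinger operator with Diophantine frequency and small $C^k$ potential has no singular spectrum, whatever the phase. The proof works for $k>6\tau+d$ in place of $k>35\tau+2$, where $d$ is the number of frequencies and $\tau>d$ is the Diophantine exponent. It has two ingredients. The first is one KAM step, iterated on geometric scales without analytic approximation. The second is Bessel's inequality, which bounds the spectral measure of the resonant energies directly.
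\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the operators on $\ell^2(\Z)$ given by
\begin{equation}\label{op}
(H_{\lambda V,\alpha,\theta}u)_n=u_{n+1}+u_{n-1}+\lambda V(\theta+n\alpha)u_n .
\end{equation}
Here $\T^d=\R^d/(2\pi\Z)^d$, and the data are a potential $V\in C^k(\T^d,\R)$ with $k,d\in\N^+$, a coupling $\lambda\in\R$, a frequency $\alpha\in\R^d$ and a phase $\theta\in\T^d$. The choice $d=1$, $V=2\cos$ gives the almost Mathieu operator. Such operators model an electron in a quasi-periodic medium. At weak coupling one expects the medium to conduct, and hence the spectrum to be absolutely continuous.

For $\kappa>0$ and $\tau>d$ we write $\alpha\in{\rm DC}(\kappa,\tau)$ if
\begin{equation}\label{dio}
\operatorname{dist}(\la m,\alpha\ra,2\pi\Z)>\kappa|m|^{-\tau}\qquad\text{for all }m\in\Z^d\setminus\{0\},
\end{equation}
where $|m|=|m_1|+\dots+|m_d|$. We prove the following.

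\begin{Theorem}\label{main}
Let $\alpha\in{\rm DC}(\kappa,\tau)$ and $V\in C^k(\T^d,\R)$ with $k>6\tau+d$. There is $\lambda_0=\lambda_0(\kappa,\tau,d,k,\|V\|_{C^k})>0$ such that, for $|\lambda|\le\lambda_0$ and every $\theta\in\T^d$, the spectrum of $H_{\lambda V,\alpha,\theta}$ is purely absolutely continuous.
\end{Theorem}

\begin{Remark}
For $k>35\tau+2$ this is the main theorem of Cai \cite{Cai}. Since $6\tau+d<7\tau$, Theorem \ref{main} contains it. Our aim is a simple proof, and we have not tried to optimize the threshold.
\end{Remark}

For small analytic potentials and Diophantine frequencies, the existence of absolutely continuous spectrum goes back to Dinaburg and Sinai \cite{DS}, and its purity to Eliasson \cite{Eli}. For $d=1$, Avila and Jitomirskaya \cite{AJ} made the smallness condition independent of the Diophantine frequency, and Avila \cite{Av} treated the subcritical almost Mathieu operator at all frequencies.

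Some regularity is needed, since a generic continuous potential produces no absolutely continuous spectrum \cite{AD}. In finite regularity, almost reducibility was proved by Chavaudret \cite{Ch}, and in quantitative form by Cai, Chavaudret, You and Zhou \cite{CCYZ}. The proof in \cite{Cai} refines the latter work and then follows the route of \cite{Av}. It applies an analytic KAM theorem to analytic approximations of the cocycle. From this it derives the $\frac12$-H\"older continuity of the integrated density of states, and then a lower bound on its increments. That bound turns information on the rotation number into a covering of the resonant energies by intervals, whose spectral measures are estimated through transfer matrices. Subordinacy theory and gap labelling finish the argument. The later work known to us keeps these methods: see \cite{CGH} for the $C^k$ scheme, and \cite{WY} for absolute continuity in other Fourier classes.

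We also work with the Schr\"odinger cocycle $(\alpha,S_E)$, where
$$
S_E(x)=\begin{pmatrix}E-\lambda V(x)&-1\\1&0\end{pmatrix}.
$$
A sequence $u$ solves $H_{\lambda V,\alpha,\theta}u=Eu$ exactly when the vectors $U_n=(u_n,u_{n-1})^{\mathsf T}$ satisfy
\begin{equation}\label{rec}
U_{n+1}=S_E(\theta+n\alpha)U_n .
\end{equation}
Let $(e_n)_{n\in\Z}$ be the standard basis of $\ell^2(\Z)$, and let $\mu_\theta$ be the spectral measure of $H_{\lambda V,\alpha,\theta}$ associated with $e_0$. Theorem \ref{main} follows quickly from the next statement.

\begin{Theorem}\label{ell}
Under the assumptions of Theorem \ref{main}, for every $\theta$ and $\mu_\theta$-almost every $E$, the cocycle $(\alpha,S_E)$ is reducible to a constant $A$ with $|\tr A|<2$.
\end{Theorem}

The main simplification is in the treatment of the resonant energies. Suppose that $S_E$ is conjugated to within $1/T$ of $\pm I$ by a map whose Fourier modes are essentially of size at most $N$. Then every solution of \eqref{rec} correlates, over $T$ sites, with one of about $N^d$ plane waves, and \emph{these waves do not depend on $E$}. By Bessel's inequality, the set of all such $E$ has spectral measure at most about $N^d/T$, times a power of the norm of the conjugation. This is Lemma \ref{rare}, which we have not found in the literature. It replaces the rotation number, both estimates on the density of states, the covering argument and gap labelling. The second simplification is that the KAM scheme runs directly on the $C^k$ cocycle, in polynomially weighted Fourier norms, with estimates that telescope.

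The other ideas are borrowed. Removing a resonance by a rotation is due to Moser and P\"oschel \cite{MP} and Eliasson \cite{Eli}. Slowly converging KAM schemes in weighted Fourier norms come from R\"ussmann \cite{Ru} and P\"oschel \cite{Po}; for cocycles in such norms see \cite{CM,BCL,WY}. Our bound on the diagonalizing matrix is a form of \cite[Lemma 8.1]{HY}, and balancing the size of the conjugation against the constant part is an idea found in \cite{CCYZ,Cai}. The use of the Borel--Cantelli lemma on the resonant energies follows \cite{Av,Cai}. None of these works is needed to read the proof, which quotes only the spectral theorem and textbook measure theory.

\section{Preliminaries}

Fix a real number $s$ with
$$
6\tau<s<k-d .
$$
The letters $C,c$ denote positive constants that depend only on $\kappa,\tau,d,k,s$. We use the Euclidean norm on $\C^2$ and the operator norm on matrices. Let $R_\phi$ be the rotation of $\R^2$ by the angle $\phi$, and let $J=R_{\pi/2}$. Recall that
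\begin{equation}\label{inv}
P^{-1}=J^{-1}P^{\mathsf T}J\qquad\text{for }P\in SL(2,\R).
\end{equation}

\subsection{Conjugation and reducibility}
Let $2\T^d=\R^d/(4\pi\Z)^d$. A continuous map $B:2\T^d\to SL(2,\R)$ \emph{conjugates} $G_1$ to $G_2$, where $G_1,G_2:\T^d\to SL(2,\R)$, if
$$
B(x+\alpha)G_1(x)B(x)^{-1}=G_2(x)\qquad\text{for all }x.
$$
If $G_2$ is a constant, we say that $(\alpha,G_1)$ is \emph{reducible} to it.

\subsection{Weighted Fourier norms}
For a scalar or matrix valued function $F(x)=\sum_{m\in\frac12\Z^d}\hat F(m)e^{i\la m,x\ra}$ on $2\T^d$, and for $N\ge1$, put
$$
|F|_N=\sum_{m}\Big(1+\frac{|m|}{N}\Big)^{s}\|\hat F(m)\| .
$$
Functions on $\T^d$ are those with integer modes only. The weight is submultiplicative, so $|\cdot|_N$ is a Banach algebra norm. It dominates the supremum norm and is non-increasing in $N$. By \eqref{inv}, $|F^{-1}|_N=|F|_N$ if $F$ takes values in $SL(2,\R)$. Since $|\hat V(m)|\le C\|V\|_{C^k}(1+|m|)^{-k}$ and $s<k-d$, we have
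\begin{equation}\label{Vnorm}
|V|_1\le C\|V\|_{C^k}.
\end{equation}
Finally, let $1\le Q\le N$. For $|m|>N$ we have $1+|m|/N\le(2/Q)(1+Q|m|/N)$. Hence
\begin{equation}\label{tail}
|h|_N\le(2/Q)^s|h|_{N/Q}\qquad\text{if $h$ has only modes }|m|>N .
\end{equation}

\subsection{Generalized eigenfunctions}
Fix a phase, lifted to $\theta\in\R^d$, and write $H=H_{\lambda V,\alpha,\theta}$ and $\mu=\mu_\theta$. We need the following elementary part of the classical eigenfunction expansion. Bounds of this kind in $L^2(\mu)$ also underlie the work of Last and Simon \cite{LS}.

\begin{Lemma}\label{bessel}
There are Borel maps $U_n:\R\to\C^2$, $n\in\Z$, which satisfy \eqref{rec} and $\|U_0(E)\|\ge1$ for every $E$, and such that
\begin{equation}\label{B}
\int\Big\|\sum_nM_nU_n(E)\Big\|^2d\mu(E)\le4\sum_n\|M_n\|^2
\end{equation}
for every finite family of complex $2\times2$ matrices $M_n$ independent of $E$. Moreover, for $\mu$-almost every $E$,
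\begin{equation}\label{sub}
\|U_n(E)\|=o(|n|)\qquad\text{as }n\to\pm\infty .
\end{equation}
\end{Lemma}

\begin{proof}
By the spectral theorem, $W\varphi=\varphi(H)e_0$ defines an isometry $W:L^2(\mu)\to\ell^2(\Z)$ with $HW=WE$, where $E$ stands for multiplication by the variable. Put $u_n=W^*e_n$. Then $u_0=1$, and $W^*H=EW^*$ gives
$$
u_{n+1}+u_{n-1}+\lambda V(\theta+n\alpha)u_n=Eu_n\qquad\text{in }L^2(\mu).
$$
Take $u_0\equiv1$ and any Borel representative of $u_{-1}$, and let this recursion define the representatives of the other $u_n$. Set $U_n=(u_n,u_{n-1})^{\mathsf T}$.

Since $\|W^*\|\le1$, we have Bessel's inequality $\int|\sum c_nu_n|^2d\mu\le\sum|c_n|^2$. Applied to the two columns of $M_n$ separately, it gives \eqref{B}. It also shows that $\sum_n(1+n^2)^{-1}|u_n|^2$ is $\mu$-integrable, which gives \eqref{sub}.
\end{proof}

\section{Dynamical estimates: a KAM dichotomy}

We show that, at each energy, either the cocycle can be conjugated very close to $\pm I$ at infinitely many scales, or it is reducible.

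\subsection{Notations}
Put $z_m=e^{i\la m,\alpha\ra}$ for $m\in\Z^d$. By \eqref{dio}, with $\gamma=4^{-\tau}\kappa/\pi$,
\begin{equation}\label{dc}
|z_m-1|\ge2\gamma N^{-\tau}\qquad\text{for }0<|m|\le4N .
\end{equation}
For $A\in SL(2,\R)$ define
$$
r_N(A)=\|A-A^{-1}\|+N^{-\tau}.
$$
A resonant step may need a large conjugation, but it then lowers $r_N(A)$ by a corresponding factor. We therefore weight our estimates by this quantity.

\subsection{The KAM step}
One step passes from the scale $N/Q$ to the scale $N$. It is essential that the constant $C_0$ below does not depend on $Q$.

\begin{Theorem}\label{step}
There is $C_0=C_0(\kappa,\tau,d,k,s)\ge2$ such that the following holds for all $N\ge Q\ge C_0$. Let $A\in SL(2,\R)$ with $\|A\|\le5$, let $f:\T^d\to sl(2,\R)$, put $r=r_{N/Q}(A)$, and assume that
$$
\epsilon:=N^{6\tau}\,r\,|f|_{N/Q}\le Q^{-s}.
$$
Then some $Z:2\T^d\to SL(2,\R)$ conjugates $Ae^f$ to $A_+e^{f_+}$, where $A_+\in SL(2,\R)$, $f_+:\T^d\to sl(2,\R)$ and, with $r_+=r_N(A_+)$,
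\begin{equation}\label{two}
r_+|Z|_N^2\le C_0\,r,\qquad r_+|f_+|_N\le C_0Q^{-s}\,r\,|f|_{N/Q}.
\end{equation}
Moreover, one of the following holds.
\begin{itemize}
\item {\rm(Non-resonant case)} $|Z-I|_N+\|A_+-A\|\le C_0\epsilon$.
\item {\rm(Resonant case)} $\|A_+\|\le2$, and $|A_+e^{f_+}-\sigma I|_N\le2N^{-3\tau}$ for some $\sigma\in\{1,-1\}$.
\end{itemize}
\end{Theorem}

\begin{proof}
The constants $C,c$ below do not depend on $N$, $Q$ or $C_0$, and we take $C_0$ large compared with them. Put $\delta=N^{-3\tau}$. We may assume that $\delta\le\gamma N^{-\tau}$. Write $f=g+h$, where $g$ collects the modes $|m|\le N$.

\smallskip
\noindent\textbf{Removing the resonance.}
Call $A$ resonant if $|z_m-\zeta^2|<\delta$ for some eigenvalue $\zeta$ of $A$ and some $0<|m|\le N$. If $A$ is not resonant, put $X=I$ and $A'=A$.

Suppose that $A$ is resonant. By \eqref{dc}, $|\zeta^2-1|\ge\gamma N^{-\tau}\ge\delta$, whereas $\big||\zeta|^2-1\big|<\delta$. So $\zeta$ is not real, and $A=PR_\rho P^{-1}$ for some $P\in SL(2,\R)$ and $\rho\in\R$. After replacing $(\zeta,m)$ by $(\bar\zeta,-m)$ if necessary, we have $\zeta=e^{i\rho}$. By \eqref{inv},
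$$
A-A^{-1}=2\sin\rho\;PJP^{-1}=2\sin\rho\;PP^{\mathsf T}J .
$$
Since $2|\sin\rho|=|\zeta^2-1|$, taking norms gives
$$
\|P\|^2=\frac{\|A-A^{-1}\|}{|\zeta^2-1|}\le CN^\tau r .
$$
Put $X(x)=R_{-\la m,x\ra/2}P^{-1}$. Its only modes are $\pm m/2$, so $|X|_N\le C\|P\|$. It conjugates $A$ to $A'=R_{\rho'}$, where $\rho'=\rho-\la m,\alpha\ra/2$, and
$$
\|A'-A'^{-1}\|=|e^{2i\rho'}-1|=|\zeta^2-z_m|<\delta .
$$
In particular $r_N(A')\le2N^{-\tau}$. One of the two factors $|e^{i\rho'}\pm1|$ of $|e^{2i\rho'}-1|$ is at least $1$, so
\begin{equation}\label{near}
\|A'-\sigma I\|<\delta\qquad\text{for some }\sigma\in\{1,-1\}.
\end{equation}

In both cases we have $\|A'\|\le5$ and, with $r'=r_N(A')$,
\begin{equation}\label{X}
r'|X|_N^2\le Cr .
\end{equation}
The map $X$ conjugates $Ae^f$ to $A'e^{g'+h'}$, where $g'=XgX^{-1}$ and $h'=XhX^{-1}$ have integer modes and take values in $sl(2,\R)$. Put $\eta=|X|_N^2|f|_{N/Q}$. By \eqref{tail}, \eqref{X} and $r'\ge N^{-\tau}$,
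\begin{equation}\label{eta}
|g'|_N\le\eta,\qquad|h'|_N\le(2/Q)^s\eta,\qquad\eta\le C\epsilon N^{-5\tau}.
\end{equation}
Let $\xi^{\pm1}$ be the eigenvalues of $A'$. Every mode $l\ne0$ of $g'$ satisfies
\begin{equation}\label{nonres}
|l|\le2N\qquad\text{and}\qquad|z_l-\xi^{\pm2}|\ge\delta .
\end{equation}
Indeed, if $A$ is not resonant, then $|l|\le N$ and the second inequality holds by definition. If $A$ is resonant, the modes of $g$ are shifted by $0$ or $\pm m$, and the second inequality follows from \eqref{dc} and $|\xi^{\pm2}-1|<\delta$.

\smallskip
\noindent\textbf{The linear equation.}
For such a mode $l$, consider the operator $L_l:M\mapsto z_lA'^{-1}MA'-M$ on the three-dimensional space $sl(2,\C)$. Its norm is at most $26$. Its eigenvalues are $z_l-1$ and $z_l\xi^{\pm2}-1$, so
$$
|\det L_l|=|z_l-1|\,|z_l-\xi^2|\,|z_l-\xi^{-2}| .
$$
The first factor is at least $cN^{-\tau}$, and the other two are at least $\delta$. One of these two is even at least $cN^{-\tau}$, by \eqref{dc}, the bound $|\xi|\le5$ and the identity
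$$
z_{2l}-1=z_l(z_l-\xi^2)+\xi^2(z_l-\xi^{-2}).
$$
Cramer's rule now gives $\|L_l^{-1}\|\le CN^{5\tau}$. Put $a=\widehat{g'}(0)$. Let $Y$ be the trigonometric polynomial with $\hat Y(l)=-L_l^{-1}\widehat{g'}(l)$ at these modes, and with no other modes. It takes values in $sl(2,\R)$, because $L_{-l}$ is the complex conjugate of $L_l$, and
\begin{equation}\label{Y}
A'^{-1}Y(\cdot+\alpha)A'=Y+a-g',\qquad|Y|_N\le CN^{5\tau}\eta\le C\epsilon .
\end{equation}

\smallskip
\noindent\textbf{The new error.}
Each of $a,g',h',Y$ has norm at most $C\epsilon\le CQ^{-s}$, which is small. So we may define
$$
Z=e^YX,\qquad A_+=A'e^a,\qquad f_+=\log\big(e^{-a}\,e^{Y+a-g'}\,e^{g'+h'}\,e^{-Y}\big).
$$
By \eqref{Y}, $Z$ conjugates $Ae^f$ to $A_+e^{f_+}$. The logarithm of a matrix of $SL(2,\R)$ near $I$ lies in $sl(2,\R)$, so $f_+$ maps $\T^d$ to $sl(2,\R)$.

The formula for $f_+$ is a fixed power series in the four non-commuting variables $a,g',h',Y$, absolutely convergent near zero. It has no constant term, and its linear part is $h'$. It vanishes when $a=g'=h'=0$, so each of its monomials contains one of $a,g',h'$, whose norms are at most $\eta$. Therefore
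$$
|f_+|_N\le|h'|_N+C\eta(\eta+|Y|_N)\le CQ^{-s}\eta .
$$
Also $\|A_+^{\pm1}-A'^{\pm1}\|\le C\eta\le\delta$ by \eqref{eta}. Hence $r_+\le r'+2\delta\le3r'$. Since $|Z|_N\le2|X|_N$, both inequalities in \eqref{two} follow from \eqref{X}.

If $A$ is not resonant, then $Z=e^Y$ and $A_+=Ae^a$, which gives the first alternative. If $A$ is resonant, the second alternative follows from \eqref{near}, because $\|A_+\|\le1+\delta$ and $|A_+e^{f_+}-A'|_N\le C\eta\le\delta$.
\end{proof}

\subsection{Application to Schr\"odinger cocycles}
Put $\nu=(\tau-d)/4>0$. Since $s>6\tau$, we can fix $Q\ge C_0$ so large that
\begin{equation}\label{Q}
C_0Q^{6\tau-s}\le\tfrac12\qquad\text{and}\qquad C_0\le Q^\nu .
\end{equation}
The scales of the iteration are $N_j=Q^j$, $j\ge0$.

\begin{Theorem}\label{dich}
There is $\lambda_0>0$, depending only on $\kappa,\tau,d,k,s$ and $\|V\|_{C^k}$, with the following property. For $|\lambda|\le\lambda_0$ and $|E|\le3$ there are maps $B_j:2\T^d\to SL(2,\R)$, $j\ge0$, with
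\begin{equation}\label{Bj}
|B_j|_{N_j}^2\le9N_j^{\tau+\nu},
\end{equation}
for which at least one of the following holds.
\begin{enumerate}
\item[(a)] For infinitely many $j$ there is $\sigma\in\{1,-1\}$ such that
$$
\sup_x\|B_j(x+\alpha)S_E(x)B_j(x)^{-1}-\sigma I\|\le2N_j^{-3\tau}.
$$
\item[(b)] The $B_j$ converge uniformly to a map $B$ that conjugates $S_E$ to a constant $A\in SL(2,\R)$.
\end{enumerate}
\end{Theorem}

\begin{proof}
We have $S_E=A_0e^{f_0}$, where
$$
A_0=\begin{pmatrix}E&-1\\1&0\end{pmatrix},\qquad f_0=\begin{pmatrix}0&0\\\lambda V&0\end{pmatrix},\qquad\|A_0\|\le4 .
$$
Put $B_0=I$. Given $A_j$, $f_j$ and $B_j$, write
$$
r_j=r_{N_j}(A_j),\qquad\epsilon_j=N_{j+1}^{6\tau}\,r_j\,|f_j|_{N_j}.
$$
Apply Theorem \ref{step} with $N=N_{j+1}$ to obtain $Z_j$, $A_{j+1}$ and $f_{j+1}$, and put $B_{j+1}=Z_jB_j$. Thus $B_j$ conjugates $S_E$ to $A_je^{f_j}$.

The hypotheses of Theorem \ref{step} hold at every step. Indeed, $r_0\le9$, so by \eqref{Vnorm} we can choose $\lambda_0$ such that $\epsilon_0\le Q^{-s}$. Then \eqref{two} and \eqref{Q} give $\epsilon_{j+1}\le\epsilon_j/2$, and in either case of Theorem \ref{step} we get by induction
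$$
\|A_{j+1}\|\le4+C_0(\epsilon_0+\dots+\epsilon_j)\le4+2C_0Q^{-s}\le5 .
$$

The first inequality in \eqref{two} telescopes to $r_j|B_j|_{N_j}^2\le C_0^jr_0\le9N_j^\nu$. As $r_j\ge N_j^{-\tau}$, this proves \eqref{Bj}.

If the resonant case occurs infinitely often, then (a) holds. Otherwise $\sup_x\|Z_j(x)-I\|$ and $\|A_{j+1}-A_j\|$ are summable in $j$, so $B_j$ converges uniformly and $A_j$ converges. Since $|f_j|_{N_j}\le\epsilon_j\to0$, we obtain (b).
\end{proof}

\section{Spectral application: absence of singular spectrum}

Fix $\theta\in\R^d$, and let $\mu=\mu_\theta$ and $U_n$ be as in Lemma \ref{bessel}. Call a sequence $w_0,\dots,w_{T-1}$ in $\C^2$ \emph{steady} if $\|w_n-w_0\|\le\frac12\|w_0\|$ for all $0\le n<T$. A steady sequence has a large sum:
\begin{equation}\label{sum}
\Big\|\sum_{n=0}^{T-1}w_n\Big\|\ge\frac T2\|w_0\| .
\end{equation}
A sufficient condition for steadiness is
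\begin{equation}\label{slow}
\|w_{n+1}-w_n\|\le\frac1{4T}\|w_n\|\qquad\text{for }0\le n<T-1,
\end{equation}
since it implies $\|w_n-w_0\|\le(e^{1/4}-1)\|w_0\|$.

We compare \eqref{sum} with \eqref{B} twice. The first comparison controls the resonant energies.

\begin{Lemma}\label{rare}
Let $N,\beta\ge1$ and $T\in\N^+$. Let $K(N,\beta,T)$ be the set of energies $E$ for which there exist $\sigma\in\{1,-1\}$ and $B:2\T^d\to SL(2,\R)$ with $|B|_N^2\le\beta$ such that the sequence
$$
w_n=\sigma^nB(\theta+n\alpha)U_n(E),\qquad0\le n<T,
$$
is steady. Then $K(N,\beta,T)$ is contained in a Borel set of $\mu$-measure at most $C\beta^2N^d/T$.
\end{Lemma}

\begin{proof}
For $\sigma\in\{1,-1\}$ and $m\in\frac12\Z^d$ define
$$
\Psi_{\sigma,m}(E)=\sum_{n=0}^{T-1}\sigma^ne^{in\la m,\alpha\ra}U_n(E),
$$
and put
$$
G(E)=\sum_{\sigma,m}\Big(1+\frac{|m|}N\Big)^{-2s}\|\Psi_{\sigma,m}(E)\|^2 .
$$
By \eqref{B}, $\int\|\Psi_{\sigma,m}\|^2d\mu\le4T$. As $2s>d$, it follows that $\int G\,d\mu\le CN^dT$.

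Let $E\in K(N,\beta,T)$, with $\sigma$ and $B$ as in the statement. Then $\|w_0\|\ge\beta^{-1/2}$, because $\|U_0\|\ge1$ and $\|B(\theta)^{-1}\|\le\beta^{1/2}$. Using \eqref{sum} and the Fourier series of $B$, we get
$$
\frac{T}{2\beta^{1/2}}\le\Big\|\sum_{n=0}^{T-1}w_n\Big\|=\Big\|\sum_me^{i\la m,\theta\ra}\hat B(m)\Psi_{\sigma,m}(E)\Big\|\le|B|_N\,G(E)^{1/2}.
$$
Thus $G(E)\ge T^2/(4\beta^2)$, and Chebyshev's inequality completes the proof.
\end{proof}

\begin{Remark}
The function $G$ does not involve $B$. So we need no information, not even measurability, on how the conjugations depend on $E$.
\end{Remark}

The second comparison reproves the known fact that energies with bounded transfer matrices carry no singular spectrum \cite{GP,Si}.

\begin{Lemma}\label{bdd}
Let $E_0\in\R$, and put $\Phi_0=I$ and $\Phi_{n+1}=S_{E_0}(\theta+n\alpha)\Phi_n$. If $b=\sup_{n\ge0}\|\Phi_n\|$ is finite, then
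$$
\liminf_{t\to0^+}\frac{\mu(E_0-t,E_0+t)}{t}<\infty .
$$
\end{Lemma}

\begin{proof}
Let $T\in\N^+$, $t=1/(4b^2T)$ and $|E-E_0|<t$. The vectors $w_n=\Phi_n^{-1}U_n(E)$ satisfy
$$
w_{n+1}-w_n=\Phi_{n+1}^{-1}\begin{pmatrix}E-E_0&0\\0&0\end{pmatrix}\Phi_nw_n .
$$
So \eqref{slow} holds, and \eqref{sum} gives $\|\sum_{n=0}^{T-1}\Phi_n^{-1}U_n(E)\|\ge T/2$. By \eqref{B},
$$
\mu(E_0-t,E_0+t)\le\frac4{T^2}\cdot4b^2T=64b^4t .
$$
Now let $T\to\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{ell}}
Take $\lambda_0$ from Theorem \ref{dich}, and decrease it so that $\lambda_0\sup|V|\le1$. It does not depend on $\theta$, and for $|\lambda|\le\lambda_0$ the measure $\mu$ is supported in $[-3,3]$. For $j\ge1$ put
$$
T_j=\lfloor N_j^{3\tau}/8\rfloor\ge1,\qquad K_j=K(N_j,\,9N_j^{\tau+\nu},\,T_j).
$$
By Lemma \ref{rare}, $K_j$ lies in a Borel set of $\mu$-measure at most
$$
CN_j^{2\tau+2\nu+d-3\tau}=CQ^{-2\nu j}.
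$$
By the Borel--Cantelli lemma and Lemma \ref{bessel}, $\mu$-almost every $E\in[-3,3]$ belongs to only finitely many $K_j$ and satisfies \eqref{sub}. Fix such an $E$, and let $B_j$ be given by Theorem \ref{dich}.

Suppose that the inequality in (a) holds for some $j\ge1$ and some $\sigma$. Since $2N_j^{-3\tau}\le1/(4T_j)$, the sequence $\sigma^nB_j(\theta+n\alpha)U_n(E)$ satisfies \eqref{slow} with $T=T_j$, and so $E\in K_j$. Therefore (a) fails and (b) holds. The vectors
$$
v_n=B(\theta+n\alpha)U_n(E)=A^nv_0,\qquad n\in\Z,
$$
are nonzero, and $\|v_n\|=o(|n|)$ by \eqref{sub}.

If $|\tr A|>2$, then $A^nv_0$ grows exponentially in at least one direction, which is impossible.

If $\tr A=2\sigma$ with $\sigma\in\{1,-1\}$, then $(\sigma A-I)^2=0$, so $\sigma^nv_n=v_0+n(\sigma A-I)v_0$. Sublinear growth forces $\sigma^nv_n=v_0$ for all $n$. Consequently
$$
\sigma^nB_j(\theta+n\alpha)U_n(E)=(B_jB^{-1})(\theta+n\alpha)\,v_0\longrightarrow v_0\qquad\text{as }j\to\infty,
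$$
uniformly in $n$. So $E\in K_j$ for all large $j$, which is again impossible.

Hence $|\tr A|<2$. \qed

\subsection{Proof of Theorem \ref{main}}
If $B$ conjugates $S_{E_0}$ to a constant $A$ with $|\tr A|<2$, then the matrices $\Phi_n=B(\theta+n\alpha)^{-1}A^nB(\theta)$ are bounded. By Theorem \ref{ell} and Lemma \ref{bdd},
$$
\liminf_{t\to0^+}\frac{\mu(E-t,E+t)}{t}<\infty\qquad\text{for $\mu$-almost every }E .
$$
On the other hand, the singular part $\mu_{\rm sing}\le\mu$, like any finite positive singular measure, satisfies $\mu_{\rm sing}(E-t,E+t)/t\to\infty$ for $\mu_{\rm sing}$-almost every $E$ \cite[Theorem 7.15]{Rud}. Hence $\mu_{\rm sing}=0$.

So $\mu_\theta$ is absolutely continuous for every $\theta$. The spectral measure of $H_{\lambda V,\alpha,\theta}$ associated with $e_n$ is $\mu_{\theta+n\alpha}$. Thus the absolutely continuous subspace contains every $e_n$, and it equals $\ell^2(\Z)$. \qed

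\medskip

The threshold $6\tau+d$ can be read off from the proof. The resonance width $N^{-3\tau}$ is chosen to beat the factor $\beta^2N^d$ in Lemma \ref{rare}. The two other small divisors cost $N^{2\tau}$, and diagonalizing a resonant constant costs $N^\tau$. The last $d$ derivatives are spent in \eqref{Vnorm}.

\end{document}
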